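# Positive inductive types in the Calculus of Constructions with universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coq, Agda and Lean accept only strictly positive inductive definitions. Blanqui showed that this restriction can be relaxed in the Calculus of Constructions, while Coquand and Paulin showed that it cannot be dropped in a universe containing an impredicative sort. We determine where it is needed. We consider a calculus with a universe hierarchy below an impredicative sort, another one above it, η-conversion, inductive families and dependent strong elimination. Every positive definition is accepted up to the impredicative sort. Above it, the non-strict occurrences must lie inside small types. We prove that this calculus is strongly normalizing and consistent. In particular, so is predicative type theory with arbitrary positive families in all its universes. For simply typed declarations the criterion is exact: each rejected one is inconsistent.

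## 1. Introduction

An inductive type is *positive* if, in the argument types of its constructors, it occurs only to the left of an even number of arrows. It is *strictly positive* if it occurs to the left of none. Negative occurrences give non-terminating terms [17], but proof assistants reject many positive types as well. A first example is Hofmann's type of continuations for breadth-first search [6]:

$$over: cont \qquad next:((cont\Rightarrow list)\Rightarrow list)\Rightarrow cont$$

Its iterator is defined by the rules:

$$it\ u\ v\ over\to u\qquad it\ u\ v\ (next\ f)\to v\ ([k]\,f\,([x]\,k\,(it\ u\ v\ x)))$$

The usual justification of strict positivity is a second example, where $s$ is a sort:

$$c:((pow\Rightarrow s)\Rightarrow s)\Rightarrow pow$$

Coquand and Paulin [10] proved that this type is inconsistent when $s$ is impredicative and $pow$ lives in a universe above $s$. This leaves two questions. Is $pow$, and is every positive type, harmless in a predicative theory? Firsov, Blair and Stump [11] record this as unsettled for Agda. And which positive types are harmless in a theory like that of Coq, which has both impredicativity and universes?

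Without universes, much is known. Mendler [17] and Matthes [15] proved strong normalization for positive types in System F. Werner [21] proved it for the Calculus of Inductive Constructions (CIC), with strictly positive types and strong elimination. Blanqui [7] gave general conditions on recursors in the Calculus of Constructions. He checked them for one non-strictly positive type with a non-dependent weak recursor, and expected a general proof to exist. He later suggested that Coq could accept all small positive types [8]; see also [9]. His calculus has no universe hierarchy, however, so the paradoxical declaration cannot even be written in it.

With universes, the normalization proofs that we know have no inductive types or only strictly positive ones [5, 13, 14]. Mendler's thesis [17] does interpret positive types together with predicative universes, but in the extensional theory of Nuprl, whose typable terms need not normalize. Our condition is the following, made precise in Section 2.

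**Definition 1 (Shielded types).** A type is *small* if it belongs to the impredicative sort $\star$. A positive declaration is *shielded* if each non-strict occurrence of the declared type lies inside a small type.

For instance, $(X\Rightarrow bool)\Rightarrow\star$ and $(X\Rightarrow\star)\Rightarrow bool$ are shielded argument types, and $(X\Rightarrow\star)\Rightarrow\star$ is not.

We prove strong normalization when all positive declarations are allowed in the sorts up to $\star$, and all shielded ones in the sorts above (Theorem 21). To answer both questions at once, we put a whole predicative hierarchy *below* $\star$, so that its universes are themselves small. We then show that shielding cannot be weakened (Theorem 24).

The type $cont$ has no set-theoretic model, and a reducibility candidate alone cannot interpret a universe. We therefore use terms that realize set-theoretic values, as in the Λ-sets of Altenkirch [4] and of Melliès and Werner [16]. Streicher [20] points to the corresponding realizability model for impredicativity with large elimination. The key observation is that a small type sees only realizers. Along the transfinite construction of a shielded type, the shields therefore become constant, and from then on the declaration behaves as a strictly positive one.

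## 2. The calculus

We assume familiarity with dependent types and use the notations of [7]: $(x:A)B$ is a product, written $A\Rightarrow B$ when it is not dependent, and $[x:A]t$ is an abstraction. The sorts are

$$\Diamond_0<\Diamond_1<\dots<\star<\Box_0<\Box_1<\dots$$

**Definition 2 (Terms and declarations).** The terms are:

$$\begin{array}{rl}t::=&x\mid s\mid (x:A)B\mid [x:A]t\mid t\,u\mid \Sigma(x:A)B\mid\langle t,u\rangle\mid\pi_1t\mid\pi_2t\\ &\mid I(\vec a)\mid c^I_i(\vec t)\mid Elim(I,P,\vec f,\vec a,t)\end{array}$$

Let $X$ be a formal symbol. A *scheme* is an expression $(y_1:D_1)\dots(y_k:D_k)H$, with $k\ge0$, that contains $X$ and satisfies the following:

- its *head* $H$ is a term or has the form $X(\vec m)$;
- each *domain* $D_j$ is a term or a scheme, and in the second case $y_j$ is not used.

A scheme is *positive* if those of its domains that are schemes are negative. It is *negative* if they are positive and its head is a term. Its *subschemes* are itself and the subschemes of its domains.

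A *declaration* is $I=Ind_s(\vec x:\vec A)\{C_1,\dots,C_n\}$, where each $C_i$ is a scheme $(\vec z:\vec B)X(\vec m)$ whose *arguments* $B_j$ are terms or positive schemes. We leave the index $i$ implicit in $\vec B$ and $\vec m$. The *type leaves* of $I$ are the $A_j$ and all domains and heads that are terms. Its *index leaves* are the arguments of the occurrences of $X$. Substitution and reduction act on the leaves only.

We write $D[Y]$ for the term obtained by replacing $X$ by a family of terms $Y$.

**Definition 3 (Action of a scheme).** Let $r$ be a term, thought of as having type $(\vec x:\vec A)Y(\vec x)\Rightarrow Z(\vec x)$. For a term $D$, let $D\{r\}t=t$. For a scheme $F=(\vec y:\vec D)H$, let

$$F\{r\}t=\begin{cases}[\vec y:\vec D']\ r\,\vec m\,(t\,(\vec D\{r\}\vec y))&\text{if }H=X(\vec m),\\ [\vec y:\vec D']\ t\,(\vec D\{r\}\vec y)&\text{otherwise.}\end{cases}$$

Here $\vec D'$ is $\vec D[Z]$ if $F$ is positive and $\vec D[Y]$ if it is negative. Thus $F\{r\}$ maps $F[Y]$ to $F[Z]$ in the first case, and $F[Z]$ to $F[Y]$ in the second.

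**Definition 4 (Reduction).** Given $I$, $P$ and $\vec f$, put

$$S(\vec x)=\Sigma(x:I(\vec x))P\,\vec x\,x,\qquad p=[\vec x:\vec A][y:S(\vec x)]\pi_1y,$$

$$R=[\vec x:\vec A][x:I(\vec x)]\langle x,Elim(I,P,\vec f,\vec x,x)\rangle.$$

The relation $\to$ is the closure under all contexts, annotations included, of the rules:

$$\begin{array}{ll}([x:A]t)u\to t\{x\mapsto u\} &\qquad [x:A]\,t\,x\to t\quad(x\notin FV(t))\\ \pi_i\langle t_1,t_2\rangle\to t_i &\qquad Elim(I,P,\vec f,\vec a,c^J_i(\vec t))\to f_i\,(\vec B\{R\}\vec t)\end{array}$$

In the last rule, called ι, the terms $\vec t$ are substituted for $\vec z$ in $\vec B$.

**Definition 5 (Acceptable declarations).** A declaration $I$ of sort $s$ is *acceptable* in $\Gamma$ if the following conditions hold. Each leaf is typed in $\Gamma$ extended with those variables in its scope whose domains are terms.

- **(A1)** Each type leaf has a sort, and each list of index leaves has types $\vec A$.
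- **(A2)** If $s\ne\star$, all type leaves have sort $s$. The $A_j$ are exempt when $s>\star$.
- **(A3)** If $s>\star$, then $I$ is shielded. That is, each occurrence of $X$ in an argument $B_j$, other than the head of $B_j$, lies in a subscheme of $B_j$ whose head is a term of sort $\star$. Such a subscheme is a *shield*.

A declaration of sort $\star$ is *big* unless, for each argument $z_j:B_j$, one of the following holds: $B_j$ is a term of sort $\star$; its head is $X$ or a term of sort $\star$; $z_j$ is one of the indices $\vec m$.

**Definition 6 (Typing).** Environments, variables, abstractions, applications, pairs and projections have their usual rules. The other rules are the following, with $\Gamma$ left implicit and $I$ an acceptable declaration of sort $s$.

| Rule | Premises | Conclusion |
|---|---|---|
| (ax) | $s<s'$ | $s:s'$ |
| (prod) | $A:s$; $\ x:A\vdash B:s'$; $\ s'\in\{s,\star\}$ | $(x:A)B:s'$ |
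| (sum) | $A:s$; $\ x:A\vdash B:s$ | $\Sigma(x:A)B:s$ |
| (cumul) | $t:(\vec y:\vec D)s$; $\ s\le s'$ | $t:(\vec y:\vec D)s'$ |
| (conv) | $t:A$; $\ A=B:s$ | $t:B$ |
| (Ind) | $\vec a:\vec A$ | $I(\vec a):s$ |
| (Constr) | $\vec t:\vec B[I]$ | $c_i^I(\vec t):I(\vec m\{\vec z\mapsto\vec t\})$ |
| (Elim) | $P:(\vec x:\vec A)I(\vec x)\Rightarrow s'$; $\ f_i:(\vec z:\vec B[S])P\,\vec m\,c^I_i(\vec B\{p\}\vec z)$ for all $i$; $\ \vec a:\vec A$; $\ t:I(\vec a)$ | $Elim(I,P,\vec f,\vec a,t):P\,\vec a\,t$ |

In (Elim), $s'$ is arbitrary, except that $s'\le\star$ when $I$ is big.

Equality is a typed judgment. It is the least congruence containing the four reduction rules, with their components typed as the left-hand side requires. For instance, the β-equation has premises $x:A\vdash t:B$ and $u:A$. The ι-equation has the premises of (Elim) and (Constr), with $J=I$ and $\vec a=\vec m\{\vec z\mapsto\vec t\}$. Declarations of the same sort and shape are compared leaf by leaf.

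The rule (Elim) is the dependent form of primitive recursion, in which each recursive occurrence is paired with its result (compare [19]). Its two sides in ι have the same type because $\vec B\{p\}(\vec B\{R\}\vec t)\to^*\vec t$, which uses η.

## 3. Semantic types

We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\dots$ They are needed only for the sorts $\Box_i$.

A term is *neutral* if it is a variable, an application, a projection or an $Elim$. It is *inert* if it is a variable or has the form $n\,u$, $\pi_in$ or $Elim(I,P,\vec f,\vec a,n)$ with $n$ inert. It is *rigid* if it is a sort, a product, a sum, some $I(\vec a)$ or some $c_i^I(\vec t)$.

We write $t\approx u$ if $t$ and $u$ are convertible once the domains of abstractions and the superscripts of constructors are erased. This is a congruence that contains $\to$ and is stable by substitution. We denote the class of $t$ by $|t|$.

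**Lemma 7.** Equivalent rigid terms have the same form and, superscripts apart, equivalent components. No rigid term is equivalent to an inert one.

*Proof.* The erased rules form a left-linear higher-order pattern rewrite system, with one ι-rule for each shape of declaration and each constructor. Its only critical pairs are the trivial ones between β and η. Every left-linear pattern system with trivial critical pairs is confluent [18]. Finally, a rigid term reduces only inside its components, and the reducts of an inert term are inert. ∎

**Definition 8 (Semantic types).** A *point* is a pair $d=(c,v)$ of a class $c$ and a set $v$, its *value*. Let $t^\circ=(|t|,\emptyset)$. A *semantic type* $\mathcal A$ is a set of pairs $(t,d)$ with $d$ of class $|t|$. We write $t\Vdash_{\mathcal A}d$ for such a pair and say that $t$ *realizes* $d$. We require the following version of Girard's conditions [12].

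- **(R1)** Realizers are strongly normalizing.
- **(R2)** If $t\Vdash d$ and $t\to t'$, then $t'\Vdash d$.
- **(R3)** Let $t$ be neutral, with all its one-step reducts realizing $d$. If $t$ is reducible, or if $t$ is inert and $d=t^\circ$, then $t\Vdash d$.

The *points of* $\mathcal A$ are those that have a realizer. The type is *small* if they all have value $\emptyset$.

In particular, $x\Vdash x^\circ$ in every semantic type.

Functions are encoded by their traces, following Aczel [1]. The *trace* of a function $\varphi$ from points to points is the set of pairs $(e,w)$ with $w$ in the value of $\varphi(e)$. Functions of several arguments have nested traces. For $d=(|t|,v)$ and $e=(|u|,v')$, let

$$d\cdot e=(|t\,u|,\{w\mid(e,w)\in v\}),\qquad \pi_id=(|\pi_it|,\{w\mid(i,w)\in v\}),$$

$$\langle d,e\rangle=(|\langle t,u\rangle|,\ \{1\}\times v\,\cup\,\{2\}\times v').$$

**Definition 9 (Products and sums).** Let $\mathcal B(e)$ be a semantic type for each point $e$ of $\mathcal A$.

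- $t\Vdash d$ in $\Pi(\mathcal A,\mathcal B)$ if the value of $d$ consists of pairs $(e,w)$ with $e$ a point of $\mathcal A$, and $u\Vdash_{\mathcal A}e$ implies $t\,u\Vdash_{\mathcal B(e)}d\cdot e$.
- $t\Vdash d$ in $\Sigma(\mathcal A,\mathcal B)$ if the value of $d$ consists of pairs $(i,w)$ with $i\in\{1,2\}$, $\pi_1t\Vdash_{\mathcal A}\pi_1d$, and $\pi_2t\Vdash_{\mathcal B(\pi_1d)}\pi_2d$.

A point of a product is determined by its class and its applications.

**Lemma 10.** These are semantic types. They belong to $V_{\kappa_i}$ if $\mathcal A$ and all $\mathcal B(e)$ do. The product is small if all $\mathcal B(e)$ are, and the sum is small if $\mathcal A$ is small too.

*Proof.* For the product, (R1) follows by applying $t$ to a variable, and (R2) is immediate. For (R3), we prove $t\,u\Vdash d\cdot e$ by induction on the reductions of $u$. This term is neutral, and its reducts have the form $t'u$ or $t\,u'$. It is reducible if $t$ is. If $t$ is inert and $d=t^\circ$, then it is inert and $d\cdot e=(t\,u)^\circ$. So (R3) applies in $\mathcal B(e)$. The sum is treated likewise, with projections in place of applications.

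The size bound follows from inaccessibility. Smallness holds because a function whose results all have empty value has an empty trace, whatever its domain. ∎

**Lemma 11 (Expansion).** Let $t$ be a β-, π- or ι-redex whose components, that is, the instances of the metavariables of the rule, are strongly normalizing. If its contractum realizes $d$ in $\mathcal A$, then so does $t$.

*Proof.* By induction on the reductions of the components, using (R3). A reduct of $t$ is either the contractum or a redex with one component reduced. An η-step on the abstraction of a β-redex falls in the first case. In the second case, the new contractum is reached from the old one by zero or more steps, so (R2) and the induction hypothesis apply. ∎

Consequently, if $A$ is strongly normalizing and $u\Vdash_{\mathcal A} e$ implies $t\{x\mapsto u\}\Vdash_{\mathcal B(e)}\varphi(e)$, then $[x:A]t$ realizes in $\Pi(\mathcal A,\mathcal B)$ the point whose value is the trace of $\varphi$. Likewise, a pair of realizers realizes the pair of their points.

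## 4. Interpretation of inductive types

We fix a declaration $I$ of sort $s$.

**Definition 12 (Readings).** A *reading* of $I$ assigns a semantic type to each type leaf and an index to each list of index leaves. An *index* is a tuple $\vec n$ of points of the telescope assigned to $\vec A$. The assignments are functions of points given to the variables in scope, each ranging over the type assigned to its domain.

The reading is *realized* if, whenever these variables are replaced by realizers of their points, the type leaves become strongly normalizing and the index leaves realize their indices.

A *family* $\mathcal X$ assigns a semantic type to each index. By Definition 9, each scheme $F$ then gives a semantic type $F[\mathcal X]$. We leave the points of the variables in scope implicit.

**Definition 13 (Morphisms).** A *morphism* $g:\mathcal X\to\mathcal Y$ consists of a term $r$, up to $\approx$, and of a function from the points of $\mathcal X(\vec n)$ to those of $\mathcal Y(\vec n)$ for each index $\vec n$.

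- It is *direct* if $r$ is the identity and $t\Vdash d$ implies $t\Vdash g(d)$.
- It is *tracked by* $r$ if $\vec a\Vdash\vec n$ and $t\Vdash d$ imply $r\,\vec a\,t\Vdash g(d)$.

For a term $D$, let $D\{g\}$ be the identity. For $F=(\vec y:\vec D)H$ and $d$ of class $|t|$, the point $F\{g\}d$ has class $|F\{r\}t|$. Its value is the trace of

$$\vec e\mapsto g(d\cdot\vec D\{g\}\vec e)\ \text{ if $H$ is }X(\vec m),\qquad \vec e\mapsto d\cdot\vec D\{g\}\vec e\ \text{ otherwise.}$$

The tuple $\vec e$ ranges over $\vec D[\mathcal Y]$ if $F$ is positive, and over $\vec D[\mathcal X]$ if $F$ is negative.

A direct morphism may change and identify values. Between small types, it is just an inclusion.

**Lemma 14 (Functoriality).** Let $F$ be positive, $g:\mathcal X\to\mathcal Y$ and $t\Vdash d$ in $F[\mathcal X]$.

1. If $g$ is direct, then $t\Vdash F\{g\}d$ in $F[\mathcal Y]$.
2. Assume that the reading is realized, and that the annotations $Y(\vec a)$ and $Z(\vec a)$ of Definition 3 are strongly normalizing whenever $\vec a$ realizes an index. If $r$ tracks $g$, then $F\{r\}t\Vdash F\{g\}d$ in $F[\mathcal Y]$.
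3. On morphisms as in 1 or 2, $F$ preserves identities and composition.

The same holds contravariantly for negative schemes.

*Proof.* By simultaneous induction on the scheme. The leaves depend only on variables whose domains are terms, and the action fixes the points of these variables. Hence the leaves are read in the same way on both sides.

1. We have $F\{r\}t\approx t$ by β and η. Let $\vec u\Vdash\vec e$ in $\vec D[\mathcal Y]$. By induction, $\vec u\Vdash\vec D\{g\}\vec e$ in $\vec D[\mathcal X]$. So $t\,\vec u$ realizes $d\cdot\vec D\{g\}\vec e$, and also its image by $g$ when the head is $X(\vec m)$.

2. In the same way, $t\,(\vec D\{r\}\vec u)$ realizes $d\cdot\vec D\{g\}\vec e$. If the head is $X(\vec m)$, we can apply $r$, since $\vec m$ realizes its index. The annotations $\vec D'$ are iterated products whose components are strongly normalizing, as one sees by letting each bound variable $y$ realize $y^\circ$. We conclude by Lemma 11.

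3. The classes agree by β and η. The applications agree by the induction hypothesis. ∎

We now build the initial chain of the declaration, in the manner of Adámek [2].

**Definition 15 (Approximations).** Let $\vec t\Vdash\vec d$ in the telescope $\vec B[\mathcal X]$ of the $i$-th constructor. Let $k_i(\vec d)$ be the point of class $|c_i^I(\vec t)|$ whose value is $\emptyset$ if $s\le\star$, and the tuple $\vec d$ if $s>\star$.

The type $\Phi(\mathcal X)(\vec n)$ is the least set closed under (R3) that contains the *generators* $(c_i^J(\vec t),k_i(\vec d))$. Here $J$ is any strongly normalizing declaration, and $\vec n$ must be the index assigned to $\vec m$ at $\vec d$.

For a direct morphism $g$, the morphism $\Phi(g)$ sends $k_i(\vec d)$ to $k_i(\vec B\{g\}\vec d)$ and fixes the points $t^\circ$ with $t$ inert.

Conditions (R1) and (R2) hold by induction on the closure. By Lemma 7, each point of $\Phi(\mathcal X)$ is either some $k_i(\vec d)$ or an inert point $t^\circ$, and not both. By Lemma 14, $\Phi$ is a functor on direct morphisms.

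Let $\mathcal X_0$ be the family whose types are the closure of the empty set under (R3), and let $\mathcal X_{\alpha+1}=\Phi(\mathcal X_\alpha)$. At a limit ordinal we take the colimit. Two points are identified if they have the same image at some earlier stage, and a term realizes a point if it realizes one of its representatives. We represent the result with value $\emptyset$ when $s\le\star$ or the point is inert, and with the set of its representatives as value otherwise. This is a semantic type because (R3) has finitely many premises.

We obtain direct morphisms $g_{\alpha\beta}:\mathcal X_\alpha\to\mathcal X_\beta$ with $g_{\alpha+1,\beta+1}=\Phi(g_{\alpha\beta})$. The chain *converges at* $\lambda$ if $g_{\lambda,\lambda+1}$ has a direct inverse.

**Lemma 16 (Convergence).**

1. If $s\le\star$, the chain converges to a family of small types.
2. Let $s=\Box_i$. Assume that $I$ is shielded, that the heads of the shields are read as small types, and that the type leaves of the constructors are read in $V_{\kappa_i}$. Then the chain converges to a family of types in $V_{\kappa_i}$.

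*Proof.* In case 1, the chain is an increasing sequence of subsets of a fixed set.

In case 2, write $\kappa=\kappa_i$. By induction, all the types $\mathcal X_\alpha(\vec n)$ with $\alpha<\kappa$ belong to $V_\kappa$.

*The shields become constant.* Fix a shield $G$ and points for the variables in its scope. The types $G[\mathcal X_\alpha]$ are small by Lemma 10, although the $\mathcal X_\alpha$ need not be. By Lemma 14, they increase if $G$ is positive and decrease if $G$ is negative. Each is determined by a set of terms, and there are fewer than $\kappa$ choices of shield and points. Hence all these sequences are constant on some interval $[\alpha_0,\kappa)$.

Let $D$ be a scheme in which every occurrence of $X$ lies in a shield. By induction on $D$, the type $D[\mathcal X_\alpha]$ is constant on this interval and the maps $D\{g_{\alpha\beta}\}$ are identities. This applies to each constructor argument whose head is a term, and to the domains of each remaining argument $B=(\vec y:\vec D)X(\vec m)$.

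*The remaining arguments commute with a long colimit.* Choose an uncountable regular $\lambda$ with $\alpha_0<\lambda<\kappa$ that exceeds the sizes of all these telescopes $\vec D[\mathcal X_{\alpha_0}]$.

Let $t\Vdash d$ in $B[\mathcal X_\lambda]$. For each $\vec e$, choose a representative of $d\cdot\vec e$ at a stage below $\lambda$. For each $\vec u\Vdash\vec e$, the term $t\,\vec u$ realizes the image of this representative from some stage on. There are fewer than $\lambda$ pairs $(\vec u,\vec e)$, so one stage $\alpha\in[\alpha_0,\lambda)$ serves for all of them. The trace of these images gives a preimage of $d$ that $t$ realizes in $B[\mathcal X_\alpha]$. By the same count, two points with the same image in $B[\mathcal X_\lambda]$ have the same image at a stage below $\lambda$.

A constructor has finitely many arguments and (R3) has finitely many premises. Thus $\Phi(\mathcal X_\lambda)$ is the colimit of the $\Phi(\mathcal X_\alpha)$ for $\alpha<\lambda$, and this colimit is $\mathcal X_\lambda$. ∎

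When the chain converges, we take the least such $\lambda$ and put $\mathcal I=\mathcal X_\lambda$. Let $g_\alpha=g_{\alpha\lambda}$ for $\alpha\le\lambda$, and let $g_{\lambda+1}$ be the inverse of $g_{\lambda,\lambda+1}$. The constructors are interpreted by $con_i(\vec d)=g_{\lambda+1}(k_i(\vec d))$. Since $g_{\alpha+1,\lambda+1}=\Phi(g_\alpha)$, we have

$$g_{\alpha+1}(k_i(\vec d))=con_i(\vec B\{g_\alpha\}\vec d).\tag{1}$$

## 5. Recursors

We fix a realized reading whose chain converges. We also fix a term $P$ and, for each point $d$ of $\mathcal I(\vec n)$, a semantic type $\mathcal Q(\vec n,d)$. We assume that $P\,\vec a\,t$ is strongly normalizing whenever $\vec a\Vdash\vec n$ and $t\Vdash d$.

Let $\mathcal S(\vec n)=\Sigma(\mathcal I(\vec n),\mathcal Q(\vec n,-))$. The term $p$ tracks the first projection $\pi:\mathcal S\to\mathcal I$. We make two further assumptions.

- **(E1)** $f_i$ realizes a point $\varphi_i$ in the product, over $\vec d$ in $\vec B[\mathcal S]$, of the types $\mathcal Q(\vec n,con_i(\vec B\{\pi\}\vec d))$, where $\vec n$ is the index assigned to $\vec m$ at $\vec d$.
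- **(E2)** Either all $\mathcal Q(\vec n,d)$ are small, or at each stage the point $k_i(\vec d)$ and its index determine $\vec d$.

We abbreviate $Elim(I,P,\vec f,\vec a,t)$ by $Elim(\vec a,t)$.

**Definition 17 (Interpretation of recursors).** For $\alpha\le\lambda+1$ and a point $d$ of $\mathcal X_\alpha(\vec n)$, we define a point $E_\alpha(d)$ as follows. Here $\vec a$ realizes $\vec n$, and $h_\alpha$ is the morphism with term $R$ given by $h_\alpha(d)=\langle g_\alpha(d),E_\alpha(d)\rangle$.

- $E_\alpha(t^\circ)=Elim(\vec a,t)^\circ$ if $t$ is inert.
- $E_{\alpha+1}(k_i(\vec d))=\varphi_i\cdot\vec B\{h_\alpha\}\vec d$.
- $E_\beta(g_{\alpha\beta}(d))=E_\alpha(d)$ if $\beta$ is a limit and $\alpha<\beta$.

**Lemma 18 (Computability of recursors).** These clauses are well defined, and:

1. $E_\beta\circ g_{\alpha\beta}=E_\alpha$ for $\alpha\le\beta$;
2. if $\vec a\Vdash\vec n$ and $t\Vdash d$ in $\mathcal X_\beta(\vec n)$, then $Elim(\vec a,t)\Vdash E_\beta(d)$ in $\mathcal Q(\vec n,g_\beta(d))$.

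*Proof.* By induction on $\beta$. At a limit, claim 1 for the earlier stages makes $E_\beta$ well defined. Claim 2 holds because each pair $t\Vdash d$ comes from an earlier stage. At $0$ and at successors, we prove claim 2 by induction on the closure under (R3).

*Generators.* Let $\beta=\alpha+1$, $t=c_i^J(\vec t)$ and $d=k_i(\vec d)$, with $\vec t\Vdash\vec d$ in $\vec B[\mathcal X_\alpha]$. Since $g_\alpha$ is direct, claim 2 at $\alpha$ and Lemma 11 show that $R$ tracks $h_\alpha:\mathcal X_\alpha\to\mathcal S$. By Lemma 14,

$$\vec B\{R\}\vec t\ \Vdash\ \vec B\{h_\alpha\}\vec d\quad\text{in }\vec B[\mathcal S].$$

Moreover $\pi\circ h_\alpha=g_\alpha$, so functoriality and (1) give

$$con_i(\vec B\{\pi\}(\vec B\{h_\alpha\}\vec d))=con_i(\vec B\{g_\alpha\}\vec d)=g_\beta(d).$$

By (E1), the contractum $f_i\,(\vec B\{R\}\vec t)$ therefore realizes $\varphi_i\cdot\vec B\{h_\alpha\}\vec d$ in $\mathcal Q(\vec n,g_\beta(d))$. By Lemma 11, so does $Elim(\vec a,t)$.

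This point depends only on $d$ and $\vec n$. Indeed, by (E2), either $\vec d$ is determined, or $\mathcal Q$ is small and the point is $Elim(\vec a,t)^\circ$.

*Neutral terms.* Let $t\Vdash d$ be obtained by (R3). For each one-step reduct $t'$ of $t$, the term $Elim(\vec a,t')$ realizes $E_\beta(d)$. By (R2), this remains true after reductions in $I,P,\vec f,\vec a$. These parameters are strongly normalizing, and we argue by induction on their reductions. The term $Elim(\vec a,t)$ is neutral and is not a redex, so all its reducts realize $E_\beta(d)$. It is reducible if $t$ is. Otherwise it is inert and $E_\beta(d)$ has empty value. So (R3) applies.

*Claim 1 at a successor $\beta+1$.* It is clear for inert points. Every other point of an earlier stage is the image of some $k_i(\vec d)$ in $\mathcal X_{\alpha+1}$, with $\alpha<\beta$. By induction, $h_\beta\circ g_{\alpha\beta}=h_\alpha$. Hence

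$$E_{\beta+1}(\Phi(g_{\alpha\beta})(k_i(\vec d)))=\varphi_i\cdot\vec B\{h_\beta\}(\vec B\{g_{\alpha\beta}\}\vec d)=E_{\alpha+1}(k_i(\vec d)).$$

Together with claim 1 for the earlier stages, this gives the result. ∎

Put $E=E_\lambda$ and $h(d)=\langle d,E(d)\rangle$. Claim 1 for $\lambda$ and $\lambda+1$ gives

$$E(con_i(\vec d))=\varphi_i\cdot\vec B\{h\}\vec d.\tag{2}$$

## 6. Strong normalization

It remains to interpret the sorts. Since $\Diamond_i$ is small, a type in $\Diamond_i$ must be determined by its class alone. We use an inductively defined decoding relation, as in Allen's semantics of universes [3].

**Definition 19 (Sorts).** By induction on $i$, let $\Downarrow_i$ be the least relation between classes and small types that satisfies the following rules.

- If $t$ is inert, then $|t|\Downarrow_i\mathcal O$, where $\mathcal O$ is the small type realized by all strongly normalizing terms.
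- If $j<i$, then $|\Diamond_j|\Downarrow_i\mathcal U_{\Diamond_j}$.
- Suppose that $|A|\Downarrow_i\mathcal A$, and that $|B\{x\mapsto u\}|\Downarrow_i\mathcal B(u^\circ)$ for each point $u^\circ$ of $\mathcal A$. Then $|(x:A)B|\Downarrow_i\Pi(\mathcal A,\mathcal B)$ and $|\Sigma(x:A)B|\Downarrow_i\Sigma(\mathcal A,\mathcal B)$.
- Let $I$ have sort at most $\Diamond_i$. Suppose that it has a reading in which each instance $D$ of a type leaf is read as some $\mathcal D$ with $|D|\Downarrow_i\mathcal D$, and each instance $m$ of an index leaf as $m^\circ$. Then $|I(\vec a)|\Downarrow_i\mathcal I(\vec a^\circ)$ for each index $\vec a^\circ$.

The type $\mathcal U_{\Diamond_i}$ consists of the pairs $(t,t^\circ)$ with $t$ strongly normalizing and $|t|$ in the domain of $\Downarrow_i$.

These relations increase with $i$, and their union is a partial function. This follows by induction on derivations: by Lemma 7, two rules with conclusions of the same class are instances of the same rule, and their premises agree from left to right. Note that the last rule asks only the leaves to have codes. The approximations $\mathcal X_\alpha$ need none.

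Let $El$ be this partial function, extended by $\mathcal O$ to all classes. The *name* of a semantic type $\mathcal A$ at a class $c$ is the point $(c,\emptyset)$ if $\mathcal A=El(c)$, and $(c,\mathcal A)$ otherwise. Conversely, let $Ty(c,v)$ be $v$ if $v$ is a semantic type, and $El(c)$ otherwise. Thus $Ty$ sends each name of $\mathcal A$ to $\mathcal A$.

In $\mathcal U_\star$, each strongly normalizing term $t$ realizes the names at $|t|$ of all small types. In $\mathcal U_{\Box_i}$, it realizes those of all semantic types in $V_{\kappa_i}$.

The $\mathcal U_s$ are semantic types and increase with $s$. Moreover $\mathcal U_{\Diamond_i}$ is small, $\mathcal U_\star\in V_{\kappa_0}$, and $\mathcal U_{\Box_i}\in V_{\kappa_{i+1}}$.

We can now interpret terms. Let $\rho$ assign points to variables. The class of $[\![t]\!]_\rho$ is obtained by substituting in $t$ representatives of the classes given by $\rho$. The point is defined by induction on $t$:

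- $[\![x]\!]_\rho=\rho(x)$. Applications, pairs and projections use the operations of Section 3.
- The value of $[x:A]t$ is the trace of $e\mapsto[\![t]\!]_{\rho,x\mapsto e}$ on the points of $Ty[\![A]\!]_\rho$.
- A sort, a product, a sum or $I(\vec a)$ denotes the name of the corresponding type $\mathcal U_s$, $\Pi(\dots)$, $\Sigma(\dots)$ or $\mathcal I([\![\vec a]\!]_\rho)$. Component types and type leaves are read by $Ty[\![\cdot]\!]$, and index leaves by $[\![\cdot]\!]$.
- $[\![c^I_i(\vec t)]\!]_\rho=con_i([\![\vec t]\!]_\rho)$.
- $[\![Elim(I,P,\vec f,\vec a,t)]\!]_\rho=E([\![t]\!]_\rho)$ at the index $[\![\vec a]\!]_\rho$, with $\mathcal Q(\vec n,d)=Ty([\![P]\!]_\rho\cdot\vec n\cdot d)$ and $\varphi_i=[\![f_i]\!]_\rho$.

If a construction is undefined, we take the value $\emptyset$. The interpretation is thus total and compositional, and a structural induction gives

$$[\![t\{x\mapsto u\}]\!]_\rho=[\![t]\!]_{\rho,x\mapsto[\![u]\!]_\rho}.\tag{3}$$

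Comparing Definitions 3 and 13, we also see that $F\{r\}t$ denotes $F\{g\}[\![t]\!]_\rho$ when $g$ is the morphism given by applying $[\![r]\!]_\rho$.

A substitution $\theta$ and an assignment $\rho$ are *valid* for $\Gamma$ if $x\theta\Vdash\rho(x)$ in $Ty[\![A]\!]_\rho$ for each $x:A$ in $\Gamma$.

**Lemma 20 (Computability).** Let $(\theta,\rho)$ be valid for $\Gamma$.

1. If $\Gamma\vdash t:A$, then $t\theta\Vdash[\![t]\!]_\rho$ in $Ty[\![A]\!]_\rho$.
2. If $\Gamma\vdash t=u:A$, then $[\![t]\!]_\rho=[\![u]\!]_\rho$.

*Proof.* By simultaneous induction on derivations. A valid pair can always be extended by a fresh variable $x$ with the point $x^\circ$. So the induction hypothesis gives strong normalization under binders too. For an acceptable $I$, it shows by (A1) that $\rho$ determines a realized reading of $I\theta$.

*Functions and pairs.* These rules follow from Definition 9, Lemma 11 and (3). The rule (conv) follows from claim 2. The rule (cumul) follows from the inclusions between the $\mathcal U_s$, since products are monotone in their codomains.

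*Formation in $\star$ or $\Box_i$.* The term is strongly normalizing because its components are. It remains to see that the type it names is small, or belongs to $V_{\kappa_i}$. We have noted this for sorts. It is Lemma 10 for products and sums. For inductive types it is Lemma 16, whose hypotheses follow from (A2) and (A3).

*Formation in $\Diamond_i$.* By induction, each instance of a component type or type leaf is related by $\Downarrow_i$ to the semantic type that it denotes. Index leaves have empty value, because the index types are small by (A2). Thus the corresponding rule of Definition 19 applies and gives the type that the term names. This name therefore has empty value, and is a point of $\mathcal U_{\Diamond_i}$.

*(Constr).* The term is a generator of $\Phi(\mathcal I)$, and $g_{\lambda+1}$ is direct.

*(Elim).* The premises give (E1) and the assumption on $P\theta$. We check (E2).

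- If $I$ is big, then $s'\le\star$ and the $\mathcal Q(\vec n,d)$ are small.
- If $s>\star$, then $\vec d$ is the value of $k_i(\vec d)$.
- In the other cases, the classes of $\vec d$ are determined by Lemma 7. Each $d_j$ either has empty value or is a component of the index.

We conclude by Lemma 18 at stage $\lambda$.

*Equations.* In each reduction rule, the two sides have the same class. For β, the argument denotes a point of the domain by claim 1, so the values agree by (3). For η, a point of a product is the trace of its applications. The case of projections is immediate. The ι-equation is (2), since applying $[\![R]\!]_\rho$ gives $h$.

The congruence rules hold by compositionality. Under a binder, every point of the domain has a realizer, so the induction hypothesis applies to it. The point $x^\circ$ of a fresh variable gives the equality of classes. ∎

**Theorem 21 (Strong normalization).** Every well-typed term is strongly normalizing. Every closed term of an inductive type reduces to a constructor term. No closed term has type $(Z:\star)Z$.

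*Proof.* The identity substitution and $\rho(x)=x^\circ$ are valid for every environment. The first claim follows from Lemma 20 and (R1).

A realizer in $\mathcal I$ is also a realizer in $\Phi(\mathcal I)$. By induction on the closure, it reduces to a constructor term or to an inert term, and inert terms are not closed. In particular, the declaration without constructors has no closed inhabitant, which gives the last claim. ∎

## 7. Application to CIC and to predicative type theory

We first recover the usual recursors. Let $I$ be strictly positive, and let $f'_i$ be a method in the usual sense. It takes the arguments $\vec z$ and, for each $z_j:(\vec y:\vec D)I(\vec q)$, a hypothesis of type $(\vec y:\vec D)P\,\vec q\,(z_j\vec y)$. Put

$$f_i=[\vec z:\vec B[S]]\ f'_i\ (\vec B\{p\}\vec z)\ ([\vec y:\vec D]\,\pi_2(z_j\vec y))_j.$$

This term has the type required by (Elim), and

$$Elim(\vec a,c^I_i(\vec t))\to^+f'_i\ \vec t\ ([\vec y:\vec D]\,Elim(\vec q,t_j\vec y))_j,$$

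which is the usual computation rule.

**Corollary 22.** Predicative type theory with products, sums, a cumulative hierarchy and all positive inductive families in all universes, with dependent elimination into all universes, is strongly normalizing and consistent.

*Proof.* This is the fragment with the sorts $\Diamond_i$ only. Condition (A3) and the restriction on big types do not concern it. ∎

In particular, the declaration of Coquand and Paulin is harmless when its sort $s$ is predicative.

**Corollary 23.** CIC with an impredicative sort, a cumulative hierarchy above it and η-conversion remains strongly normalizing and consistent when extended with all positive families in the impredicative sort and all shielded families in the hierarchy. Strong elimination is allowed on all of them except the big ones.

*Proof.* This is the fragment with the sorts $\star$ and $\Box_i$. ∎

This covers strong elimination on $cont$, on accessibility predicates over large types, and on John Major's equality, which was excluded in [7]. It also covers a type of sort $\star$ with a constructor argument $(X\Rightarrow\star)\Rightarrow X$.

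## 8. Unshielded types

We now show that (A3) is the right condition. A declaration is *simple* if:

- it has no indices;
- each type leaf is $\star$ or a closed inhabited type of sort $\star$;
- some constructor has no argument with head $X$;
- its sort is $\Box_0$ if some argument is $\star$ or has head $\star$, and is $\star$ otherwise.

The third condition makes the type inhabited. The fourth puts it in $\Box_0$ only when it would be big in $\star$.

**Theorem 24 (Exactness).** Let $I$ be a simple positive declaration. Adding $I$ with elimination into all sorts is consistent if and only if $I$ is acceptable.

*Proof.* An acceptable simple declaration is not big, so Theorem 21 applies. Assume that $I$ is not acceptable. It then has sort $\Box_0$ and is not shielded. We reduce this case to the argument of [10].

Write $A\lhd B$ if there are closed terms from $A$ to $B$ and back whose composite is equal to the identity of $A$. This relation is transitive. By η, $A\lhd A'$ and $B\lhd B'$ imply $(A\Rightarrow B)\lhd(A'\Rightarrow B')$. One may also insert unused inhabited domains on the right.

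The type $I$ is inhabited, hence so is $F[I]$ for each scheme $F$ of the declaration. Each argument satisfies $B_j[I]\lhd I$. In one direction, apply its constructor, with fixed inhabitants as the other arguments. In the other, use (Elim) with a constant $P$, returning $B_j\{p\}z_j$ on that constructor and a fixed inhabitant on the others. Since some argument is $\star$ or has head $\star$, we obtain $\star\lhd I$.

An unshielded occurrence gives schemes $F_0,\dots,F_n$ with $n\ge1$, where $F_0$ is an argument, $F_{k+1}$ is a domain of $F_k$, the head of $F_n$ is $X$, and every head is $X$ or $\star$. Write $\wp A$ for $A\Rightarrow\star$. By downward induction on $k$, we get $\wp^{n-k}I\lhd F_k[I]$. Hence $\wp^nI\lhd I$.

Leibniz equality has sort $\star$, and the singleton map $[a][b](a=b)$ from $A$ to $\wp A$ is provably injective. So there is a provably injective $j:\wp I\Rightarrow I$. With $\bot=(Z:\star)Z$, let

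$$W=[x:I]\,(Q:\wp I)\ (j\,Q=x)\Rightarrow Q\,x\Rightarrow\bot.$$

Taking $Q=W$ shows $W(j\,W)\Rightarrow\bot$. By injectivity of $j$, this negation in turn proves $W(j\,W)$. So $\bot$ is inhabited. ∎

For instance, a type with constructors of types $X$ and $((X\Rightarrow\star)\Rightarrow X)\Rightarrow X$ admits strong elimination. It becomes inconsistent when a constructor of type $\star\Rightarrow X$ is added.

## 9. Conclusion

Positivity suffices for strong normalization in every universe that does not have an impredicative sort as an element. In the other universes, it suffices that the non-strict occurrences lie inside small types. For simple declarations, the paradox of Coquand and Paulin is the only obstruction.

The theorem concerns typed equality and definitions by recursors. It does not cover nested or inductive-recursive declarations, nor the user-defined rewrite rules of [7]. Nor does it give consistency with classical axioms: a type such as $cont$ has no model with full function spaces.
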